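\documentclass[11pt,reqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[a4paper, margin=2.5cm, top=3cm, bottom=3cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\din}{\ensuremath{\mathrm{d}^-}}
\newcommand{\dout}{\ensuremath{\mathrm{d}^+}}

\title{Note on Path Decompositions of Eulerian Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Knierim, Larcher and Martinsson showed that an $n$-vertex Eulerian digraph with average degree $d$ splits into at most $n(\log d+1)$ paths, and hence contains a path of length at least $d/(\log d+1)$. We give a simpler proof of the same bounds. Each path comes from one comparison of words in dictionary order, and the paths are counted by following the product of the in-degrees.
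\end{abstract}

\section{Introduction}

How long a path is forced by a given number of edges? For graphs, Erd\H{o}s and Gallai~\cite{EG59} showed that the answer is linear in the average degree. For digraphs a further hypothesis is needed, since a dense digraph may consist entirely of sources and sinks.

Bollob\'as and Scott~\cite{BS96} conjectured that a linear bound holds for \emph{Eulerian} digraphs, those in which $\dout(v)=\din(v)$ at every vertex $v$. In terms of the average degree\footnote{A digraph with $n$ vertices and $m$ edges has average degree $d=m/n$. Digraphs may be disconnected and may have opposite edges, but have no loops or parallel edges. Paths are directed, components are weak components, and logarithms are natural. The condition $d\ge1$, implicit in~\cite{KLM21}, is automatic when no vertex is isolated. A $2$-cycle together with an isolated vertex shows that it cannot be dropped.} $d$, Huang, Ma, Shapira, Sudakov and Yuster~\cite{HMSSY13} found paths of length $\Omega(d^{1/2})$, and Janzer, Sudakov and Tomon~\cite{JST21} raised the exponent to $1/2+1/40$. Knierim, Larcher and Martinsson then came within a logarithm of the conjecture.

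\begin{theorem}[\cite{KLM21}]
\label{thm:longpath}
Every Eulerian digraph with average degree $d\ge1$ contains a path with at least $d/(\log d+1)$ edges.
\end{theorem}

This is obtained by taking the longest path in the decomposition given by their main theorem, which builds on their work with Noever~\cite{KLMN21} on cycle decompositions.

\begin{theorem}[\cite{KLM21}]
\label{thm:main}
The edges of every $n$-vertex Eulerian digraph with average degree $d\ge1$ can be partitioned into at most $n(\log d+1)$ paths.
\end{theorem}

The bound in Theorem~\ref{thm:longpath} has since been improved to the optimal value $d$ in a paper of Mubayi and Verstra\"ete~\cite{MV26}, who credit the proof to GPT-6 Astra; Riordan and Scott~\cite{RS26} simplified the argument. Bai and Wu~\cite{BW26} went on to find \emph{fractional} decompositions into $O(n)$ cycles. These proofs average over random orderings of the vertices and do not produce a partition of the edges. The only earlier proof of Theorem~\ref{thm:main} known to us is the original one. It puts weights on the edges, finds a heavy path by analysing a depth-first search, deletes the path and updates the weights. The number of paths is then bounded by double counting, with a harmonic sum at each vertex.

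In this note, we prove Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:longpath}, without edge weights, a search algorithm or double counting. The analysis of the search is replaced by the single line~\eqref{eq:between} below. The count then explains the two terms of the bound: at most $n$ paths use up the last in-edge of a vertex, and every other path divides a product, initially at most $d^n$, by at least $e$.

The plan of deleting paths one by one, while keeping the digraph almost Eulerian and favouring vertices of small degree, is taken from~\cite{KLM21}. Our product is a multiplicative counterpart of the harmonic sums used there and in~\cite{KLMN21}.

\section{Proof}

We say that a path \emph{enters} each of its vertices except the first. The following lemma takes the place of the heavy path lemma \cite[Lemma~2.1]{KLM21}, which goes back to~\cite{BS96}. Up to reversing all edges, we select the same path as~\cite{KLM21} does, because dictionary order is known to describe depth-first search (see e.g.~\cite{BK21}). The proof does not use this fact.

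\begin{lemma}
\label{lem:path}
Let $H$ be a digraph on at least two vertices, all of which can be reached from a vertex $s$. Then, for some $k\ge1$, there is a path from $s$ that enters at least $k$ vertices of in-degree at most $k$.
\end{lemma}

\begin{proof}
Order the vertices by increasing in-degree, breaking ties arbitrarily. Read paths as words in this alphabet and compare words as in a dictionary, so that a word comes after its proper prefixes. For each vertex $v$, let $P_v$ be the smallest path from $s$ to $v$. Choose $u$ for which $P_u$ is largest, and put $k=\din(u)$. Since $P_s=s$ is a prefix of every $P_v$, we have $u\ne s$ and so $k\ge1$.

Every in-neighbour $x$ of $u$ satisfies
\begin{equation}
\label{eq:between}
P_x<P_u\le P_x\,u .
\end{equation}
The first inequality holds by the choice of $u$, and the second because the word $P_x\,u$, cut off at its first $u$, is a path from $s$ to $u$. A word in the range~\eqref{eq:between} must begin with $P_x\,y$ for some letter $y\le u$. Thus each of the $k$ in-neighbours of $u$ lies on $P_u$ and is followed there by a vertex of in-degree at most $k$. These $k$ successors are distinct, as $P_u$ is a path.
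\end{proof}

We also use Euler's theorem: if a weakly connected digraph satisfies $\sum_v|\dout(v)-\din(v)|\le2$, then it has an \emph{Euler trail}, that is, an open or closed walk using every edge exactly once.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a fixed number $m$ of edges, the bound $n(\log(m/n)+1)$ increases with $n$ in the range $n\le m$, so we may assume that no vertex is isolated.

We delete one path at a time until no edge is left, preserving the property that every component has an Euler trail. At each step, take a component $H$ with at least one edge and an Euler trail of $H$, say from $s$ to $t$ (possibly $s=t$). The trail reaches every vertex of $H$, so Lemma~\ref{lem:path} gives a path from $s$ to some vertex $u$. Delete its edges. On $V(H)$, the function $\dout-\din$ changes from $\mathbf 1_s-\mathbf 1_t$ to $\mathbf 1_u-\mathbf 1_t$, so every new component again has an Euler trail.

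To count the steps, let $\Pi$ be the product of the non-zero in-degrees of the current digraph. Initially $\Pi\le d^n$ by the AM--GM inequality. It never increases, and it ends as the empty product~$1$. At most $n$ steps bring some in-degree down to zero. Any other step subtracts $1$ from at least $k$ factors lying between $2$ and $k$, where $k$ is given by the lemma, and so multiplies $\Pi$ by at most $(1-1/k)^k\le 1/e$. Hence there are at most $\log(d^n)$ such steps, and at most $n+n\log d$ paths in all.
\end{proof}

\end{document}
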